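\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\R{\mathbb{R}}
\def\H{\mathbb{H}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cD{\mathcal{D}}
\def\eps{\varepsilon}
\def\Un{{\bf 1}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The two-sided exit problem for integrated stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the integral of a non-monotone strictly stable L\'evy process $Y$, with arbitrary index and asymmetry. We solve the exit problem of $X$ from a bounded interval $[a,b]$, for every starting position and velocity. We compute the probability that $b$ is reached before $a$, the Green function of the killed pair $(X,Y)$, the law of $Y$ at the exit time, and the mean exit time. All these quantities are expressed through the quantile function of a Beta law, continued analytically as the inverse of a Schwarz--Christoffel map. The earlier exit formulae of Lachal and of Profeta require $Y$ to be a diffusion.
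\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the results}

Let $Y$ be a strictly stable L\'evy process with index $\alpha\in(0,2]$ and positivity parameter $\rho\in(0,1)$, normalized by
$$\E\big[e^{i\xi(Y_t-Y_0)}\big]=e^{-t\Psi(\xi)},\qquad \Psi(\xi)=|\xi|^\alpha e^{-i\pi\alpha(\rho-\frac12)\operatorname{sgn}\xi}.$$
For $\alpha=2$ it is $\sqrt2$ times a Brownian motion, and for $\alpha=1$ it is a Cauchy process with drift. We set
$$p=\alpha\rho\in(0,1],\qquad q=\alpha(1-\rho)\in(0,1],\qquad \beta=1+\alpha=1+p+q,$$
and we consider
$$X_t=X_0+\int_0^tY_u\,du,\qquad t\ge0 .$$
The pair $Z=(X,Y)$ is a strong Markov process, known as the stable Kolmogorov process. We write $\Pb_v$ for its law when it starts from $v=(x,y)$. For $k>0$, the process $(k^\beta X_{t/k^\alpha},kY_{t/k^\alpha})_{t\geq0}$ has law $\Pb_{(k^\beta x,ky)}$ under $\Pb_v$. Moreover
\begin{equation}\label{eq:Xt}
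X_t\ \overset{\text{(law)}}{=}\ x+ty+\sigma_tS,\qquad \sigma_t=(t^\beta/\beta)^{1/\alpha},
\end{equation}
where $S$ is distributed as $Y_1-Y_0$. Fix $a<b$ and define
$$T_c=\inf\{t>0,\ X_t=c\},\qquad T=T_a\wedge T_b .$$
The starting point will belong to
$$\cD=\big((a,b)\times\R\big)\cup\{(a,y),\ y>0\}\cup\{(b,y),\ y<0\}.$$

In the Brownian case, the mean of $T$ was found by Franklin and Rodemich \cite{FR} and by Masoliver and Porr\`a \cite{MP}. The probability $\Pb_v(T_b<T_a)$ was found by Lachal \cite{L1} and by Bicout and Burkhardt \cite{BB}, and the law of $Y_T$ by Lachal \cite{L1,L2}. See \cite{Bu} for a survey. Profeta \cite{P} extended Lachal's formulae to homogeneous functionals of skew Bessel processes. His proof observes $X$ at the zeros of $Y$, between which $X$ is monotone. This reduction is lost when $Y$ can jump over zero in both directions, and for $\alpha\le1$ the process $Y$ does not hit zero at all.

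For $\alpha<2$, the exit problem of $Y$ itself is classical, see Blumenthal, Getoor and Ray \cite{BGR}, Rogozin \cite{Ro} and Kyprianou and Watson \cite{KW}. For $X$ with a single barrier, Profeta and Simon \cite{PS} obtained the persistence exponent, and the law of $Y_{T_b}$ when $x=b$ or $y=0$. With two barriers we know of no exact formula for any $\alpha<2$. The problem was simulated by Capa\l a and Dybiec \cite{CD}, and qualitative properties of L\'evy-driven kinetic processes are studied in \cite{BGNW}.

Our solution is expressed through one special function. Set
$$\lambda=\left(\frac{b-a}{B(1+p,1+q)}\right)^{1/\beta},\qquad \Phi(\zeta)=a+\lambda^\beta\int_0^\zeta t^p(1-t)^q\,dt,$$
and let $\psi:[a,b]\to[0,1]$ be the inverse of $\Phi$. Up to an affine change of variable, $\psi$ is the quantile function of the Beta$(1+p,1+q)$ law. By Lemma \ref{lem:map} below, $\psi$ extends analytically to the upper half-plane $\H$. On the real line, $\psi$ and all complex powers are understood as boundary values from $\H$. Then $\Im\psi=0$ on $[a,b]$, while $\Im\psi>0$ on
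$$\cO=\R\setminus[a,b].$$

\begin{theorem}\label{thm:A}
For every $v\in\cD$,
$$\Pb_v(T_b<T_a)=\rho+\frac D\pi\int_0^\infty\E_v\big[\Im\psi'(X_t)\big]\,dt,\qquad\text{where}\quad D=\frac{\lambda\,\Gamma(1-1/\beta)}{\beta^{2/\beta}\,\Gamma(1+1/\beta)}.$$
\end{theorem}

By (\ref{eq:Xt}), the expectation is an integral against a stable density. For $\alpha=1$, Poisson's formula shows that it equals $\Im\psi'(x+ty+e^{i\pi(1-\rho)}t^2/2)$.

We next describe the killed process. The Green function of the free process is
\begin{equation}\label{eq:G}
G(v,v')=\int_0^\infty p_t(v,v')\,dt,\qquad p_t(v,v')=\iint_{\R^2} e^{i\xi(x+ty-x')+ik(y-y')-\int_0^t\Psi(k+\xi u)du}\,\frac{d\xi\,dk}{4\pi^2}.
\end{equation}
Write $\check v=(x,-y)$. The substitution $(\xi,k)\mapsto(-\xi,k+\xi t)$ shows that $G(v,v')=G(\check v',\check v)$. Let $U_v$ be the potential density of $X$,
$$U_v(z)\,dz=\int_0^\infty\Pb_v(X_t\in dz)\,dt,$$
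which is given explicitly in Section \ref{sec:U}. We define
$$\cE(v,w)=\frac1{2\pi^2}\iint_{\cO^2}U_v'(z)\,U_w'(z')\,\ell(z,z')\,dz\,dz',\qquad \ell(z,z')=\log\left|\frac{\psi(z)-\overline{\psi(z')}}{\psi(z)-\psi(z')}\right|.$$

\begin{theorem}\label{thm:B}
Let $v\in\cD$. For $v'=(x',y')$ with $a\le x'\le b$ and $y'\neq0$, set
$$G_{ab}(v,v')=G(v,v')-\cE(v,\check v').$$
\begin{enumerate}
\item For every Borel function $f\ge0$,
$$\E_v\left[\int_0^Tf(Z_t)\,dt\right]=\int_{(a,b)\times\R}f(v')\,G_{ab}(v,v')\,dv'.$$
\item The exit velocity has the density
$$\Pb_v(Y_T\in dy')/dy'=\begin{cases}y'\,G_{ab}(v,(b,y'))&\text{if }y'>0,\\ |y'|\,G_{ab}(v,(a,y'))&\text{if }y'<0.\end{cases}$$
\end{enumerate}
\end{theorem}

When $\rho=1/2$, these are the Green function and the Poisson kernel of the fractional Kolmogorov operator $y\partial_x-(-\partial_y^2)^{\alpha/2}$ in the slab $(a,b)\times\R$. The occupation measure of $X$ alone has a simpler expression.

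\begin{theorem}\label{thm:C}
For $v\in\cD$, the measure $\int_0^\infty\Pb_v(X_t\in dx',\,t<T)\,dt$ has on $(a,b)$ the density
$$U^{ab}_v(x')=U_v(x')+\frac1\pi\int_\cO U_v(z)\,\Im\left(\frac{\psi'(z)}{\psi(x')-\psi(z)}\right)dz .$$
In particular $\E_v[T]=\int_a^bU^{ab}_v(x')\,dx'$.
\end{theorem}

Theorem \ref{thm:A} has the following consequences. The second one gives the probabilistic meaning of $\psi$.

\begin{corollary}\label{cor:D}
Let $a<x<b$.
\begin{enumerate}
\item When the process starts at rest,
$$\Pb_{(x,0)}(T_b<T_a)=\rho+\frac\lambda\pi\int_0^\infty\Im\psi'\big(x+re^{i\pi(1-\rho)}\big)\,(\beta r)^{-1/\beta}\,dr .$$
\item Integrating over the initial velocity gives the Beta quantile function:
$$\int_\R\Big(\Pb_{(x,y)}(T_b<T_a)-\Un_{\{y>0\}}\Big)\,dy=D\,\big(\psi(x)+\rho-1\big).$$
\item If $\alpha>1$ and $Y$ has no negative jumps, i.e. $q=1$, then $\Pb_{(x,0)}(T_b<T_a)=\Pb\big(\Xi\le\frac{x-a}{b-a}\big)$, where $\Xi$ is a random variable on $(0,1)$ with moments
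$$\E[\Xi^s]=\left(\frac{\beta^\beta}{\alpha^\alpha}\right)^{s}\frac{\Gamma(\alpha s+1/\beta)\,\Gamma(1+s)}{\Gamma(1/\beta)\,\Gamma(1+\beta s)},\qquad s\ge0 .$$
\end{enumerate}
\end{corollary}

For $\alpha=2$, Gauss' multiplication formula shows that $\Xi$ follows the Beta$(\frac16,\frac16)$ law, in agreement with \cite{BB,L1,P}.

As in \cite{PS,P}, we apply the Markov property to potentials of functions which vanish when $X\in[a,b]$. Each barrier then imposes a Mellin convolution equation, but the two equations have different centers. The new observation is that the equation at $a$ is a Dirichlet problem for the ordinary Laplacian in a sector of angle $\pi(1+p)$, and the equation at $b$ is one in a sector of angle $\pi(1+q)$. Glued along $\H$, the two sectors form a polygon, possibly overlapping itself, and $\Phi$ is its Schwarz--Christoffel map. The kernel $\ell/2\pi$ is the Green function of this polygon. This also explains the resemblance between the law of $Y_{T_b}$ and exit laws of planar Brownian motion, which was noticed in \cite{PS}.

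\begin{remark}
By (\ref{eq:Xt}) we have $\sup_v\Pb_v(T>t)\le C/\sigma_t$, so that $T$ has an exponential moment by the Markov property. Its law is therefore determined by Theorem \ref{thm:B} and Kac's formula
$$\E_v[T^k]=k!\int G_{ab}(v,v_1)\cdots G_{ab}(v_{k-1},v_k)\,dv_1\cdots dv_k.$$
We do not obtain a closed form for its density.
\end{remark}

\subsection{Explicit expressions for $U$}\label{sec:U}

Set
$$K(s)=\beta^s\,\frac{\Gamma(s)\Gamma(1-\beta s)}{\Gamma(1-s)},\qquad (c_+,c_-)=\begin{cases}(1+q,\ q)&\text{if }y>0,\\ (p,\ 1+p)&\text{if }y<0.\end{cases}$$

\begin{lemma}\label{lem:U}
Let $v=(x,y)$. If $y\ne0$, then for $0<\Re s<1/\beta$,
\begin{equation}\label{eq:Mel}
\int_0^\infty r^{s-1}U_v(x\pm r)\,dr=|y|^{\beta s-1}K(s)\,\frac{\sin(\pi c_\pm s)}{\sin(\pi s)} .
\end{equation}
In this case $U_v(x\pm0)=c_\pm/|y|$, and $U_v'(z)=O(|z-x|^{-\delta})$ as $z\to x$, for every $\delta>0$. If $y=0$, then $U_v(x\pm r)=k_\pm r^{-1/\beta}$, where $k_\pm>0$ are determined by
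\begin{equation}\label{eq:kpm}
k_++e^{-i\pi\alpha/\beta}k_-=e^{-i\pi q/\beta}\,\beta^{1/\beta}\,\frac{\Gamma(1+1/\beta)}{\Gamma(1-1/\beta)} .
\end{equation}
In all cases $U_v$ is smooth on $\R\setminus\{x\}$ and, for some $C=C(\alpha,\rho)$,
\begin{equation}\label{eq:bound}
U_v(z)+|z-x|\,|U_v'(z)|\le\frac C{|y|+|z-x|^{1/\beta}} .
\end{equation}
\end{lemma}

\begin{proof}
For real $s$ and the sign $+$, formula (\ref{eq:Mel}) is the last proposition of \cite[Section 2]{PS}, where the factor $K(s)/\sin(\pi s)$ is written as $\beta^s\Gamma(s)^2\Gamma(1-\beta s)/\pi$. The sign $-$ follows by considering $-Y$, which exchanges $p$ and $q$. The formula extends to complex $s$ by analyticity.

Since $\max(p,q)<\beta/2$, Stirling's formula shows that the right-hand side of (\ref{eq:Mel}) decays exponentially in vertical strips. In $-1<\Re s<2/\beta$, its only poles are the simple poles $0$ and $1/\beta$, and the residue at $0$ is $c_\pm/|y|$. We invert the Mellin transform and move the line of integration past either pole. This gives the smoothness and the stated behaviour at $x$, as well as (\ref{eq:bound}) for $|y|=1$. The bound for $y\neq0$ follows by scaling.

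For $y=0$, (\ref{eq:Xt}) gives the announced form, with $k_\pm=\alpha\beta^{1/\beta-1}\E[|S|^{1/\beta-1};\pm S>0]$. Now let $0<s<1$ and $h\in\R$. Writing $z^{s-1}$ as a Fourier integral for $z\in\H$ and letting $\Im z\to0$, we get
\begin{equation}\label{eq:Sh}
\E\big[(S+h)^{s-1}\big]=\frac{e^{i\pi(s-1)/2}}{\Gamma(1-s)}\int_0^\infty\xi^{-s}e^{i\xi h-\Psi(\xi)}\,d\xi .
\end{equation}
In particular
\begin{equation}\label{eq:S0}
\E\big[S^{s-1}\big]=e^{i\pi(s-1)(1-\rho)}\,\frac{\Gamma((1-s)/\alpha)}{\alpha\,\Gamma(1-s)},
\end{equation}
and the choice $s=1/\beta$ yields (\ref{eq:kpm}).
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

We proceed in three steps:
\begin{enumerate}[$i)$]
\item Sections \ref{sec:pass} and \ref{sec:map} collect the properties of the passage times and of $\psi$,
\item Section \ref{sec:sweep} identifies the condition at a barrier with a Dirichlet condition in a sector,
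\item Section \ref{sec:A} applies this identity to $\Im\psi^{1-\eps}$ and lets $\eps\to0$.
\end{enumerate}
By translation and scaling, we assume in the rest of the paper that
$$a=0\qquad\text{and}\qquad\lambda=1 .$$
Reflection in the middle of the interval exchanges the barriers and exchanges $p$ and $q$. Statements about $b$ therefore follow from those about $a$.

\subsection{Passage times}\label{sec:pass}

\begin{lemma}\label{lem:pass}
Let $c\in\R$ and $v\ne(c,0)$. Then $\Pb_v$-a.s. the set $\{t>0,\,X_t=c\}$ has no finite accumulation point. At its successive elements, $Y$ is continuous, non-zero, and alternates in sign. For every Borel function $f\ge0$,
\begin{equation}\label{eq:Rice}
\E_v\Big[\sum_{t>0,\ X_t=c}f(Y_t)\Big]=\int_\R|y'|\,f(y')\,G(v,(c,y'))\,dy' .
\end{equation}
\end{lemma}

\begin{proof}
Let $g(z)=|z-c|^{1/\beta-1}\Un_{\{|z-c|<1\}}$. By Lemma \ref{lem:U}, $\int gU_v<\infty$ and $\int gU_{(c,0)}=\infty$. The strong Markov property then shows that $\Pb_v(\tau<\infty,\,Z_\tau=(c,0))=0$ for every stopping time $\tau$.

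Since $X$ is continuous, $T_c$ is predictable, and it is positive because $v\neq(c,0)$. Hence $Y$ does not jump at $T_c$, and $Y_{T_c}\ne0$. By induction the same holds at the following visits to $c$, and the signs alternate. Suppose that these visits accumulate at a finite time $\tau$. Then $Y_{\tau-}=0$, and quasi-left-continuity gives $Z_\tau=(c,0)$, which is excluded.

For fixed $v$, the area formula applied to the locally Lipschitz path $X$ gives (\ref{eq:Rice}) for almost every $c$. By translation invariance, it therefore holds for fixed $c$ and almost every starting point. We integrate it against $p_t(v,\cdot)$, use the Markov property, and let $t\downarrow0$.
\end{proof}

Consequently, for $v\in\cD$, we have $Y_T>0$ on $\{T_b<T_a\}$ and $Y_T<0$ on $\{T_a<T_b\}$, and $Y_T$ has a density. We shall also use that, whenever $\int|g|U_v<\infty$,
\begin{equation}\label{eq:Markov}
\int_\R g\,U_v=\E_v\left[\int_0^Tg(X_t)\,dt\right]+\E_v\left[\int_\R g\,U_{Z_T}\right].
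\end{equation}

\subsection{The conformal map}\label{sec:map}

For $c\in\R$, consider the sectors
$$S_c^-=\{c+re^{i\theta},\ r>0,\ 0<\theta<\pi(1+p)\},\qquad S_c^+=\{c+re^{i\theta},\ r>0,\ -\pi q<\theta<\pi\}.$$
Both contain $\H$. We call \emph{far side} the ray $\theta=\pi(1+p)$ of $S_c^-$ and the ray $\theta=-\pi q$ of $S_c^+$. The other side is the \emph{near side}. When the opening is $2\pi$, the two sides are regarded as distinct. We also set
$$\psi_c(z)=e^{i\pi q/\beta}\big(\beta(z-c)\big)^{1/\beta}.$$

\begin{lemma}\label{lem:map}
The function $\psi$ extends analytically to $\H$, and from there to each of the sectors $S_a^-$ and $S_b^+$. On each sector it takes values in $\H$, satisfies $\Phi\circ\psi=\mathrm{id}$, is continuous up to the boundary, and is $O(|z|^{1/\beta})$ at infinity. It maps the far side of $S_a^-$ onto $(-\infty,0]$ and the far side of $S_b^+$ onto $[1,\infty)$. In $\overline\H$ we have
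\begin{equation}\label{eq:corner}
\psi(z)\sim\big((1+p)z\big)^{\frac1{1+p}}\quad(z\to0),\qquad 1-\psi(z)\sim\big((1+q)(b-z)\big)^{\frac1{1+q}}\quad(z\to b),
\end{equation}
and, for some $\delta>0$, as $z\to\infty$,
\begin{equation}\label{eq:infty}
\psi(z)=\psi_0(z)+1-\rho+O(|z|^{-\delta}),\qquad\psi'(z)=\psi_0'(z)\big(1+O(|z|^{-1/\beta})\big).
\end{equation}
The equivalents at $0$, $b$ and $\infty$ may be differentiated twice.
\end{lemma}

\begin{proof}
The map $\Phi$ is analytic on $\H$ and continuous on $\overline\H$, and $\Phi'$ does not vanish in $\H$. Write
$$\Phi(\zeta)=\zeta^{1+p}I(\zeta),\qquad I(\zeta)=\int_0^1t^p(1-t\zeta)^q\,dt .$$
For $\zeta\in\H$, the integrand lies in the cone $\{-\pi q<\arg<0\}$, which is convex because $q\le1$. Hence $I(\zeta)$ lies in this cone too, and $L=(1+p)\log\zeta+\log I$ is a locally injective analytic logarithm of $\Phi$ on $\H$.

On the boundary, $\Im L=\pi(1+p)$ on $(-\infty,0)$, $\Im L=0$ on $(0,1]$, and $\Im L\le0$ on $(1,\infty)$. At infinity and at real zeros of $\Phi$, we have $|\Re L|\to\infty$. Thus $L$ is proper over the strip $\Sigma=\{0<\Im<\pi(1+p)\}$. It is therefore a covering, and it maps each component of $L^{-1}(\Sigma)$ bijectively onto $\Sigma$.

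A small upper half-disc centered at $0$ is contained in $L^{-1}(\Sigma)$, because $\zeta I(\zeta)^{1/(1+p)}$ is conformal near $0$ and increasing on the real axis. The points just above $(0,1)$, where $L'>0$, and just above $(-\infty,0)$, where $L'<0$, also belong to $L^{-1}(\Sigma)$. One component thus contains a one-sided neighbourhood of $(-\infty,1)$. Inverting $\Phi$ on it gives the extension of $\psi$ to $S_a^-$, with the stated values on $[a,b)$ and on the far side. The extension to $S_b^+$ follows by reflection. The two extensions agree near $(a,b)$, hence on $\H$, and this gives the continuity on the rest of the near sides.

The equivalents (\ref{eq:corner}) follow from the definition of $\Phi$. At infinity we have $\Phi'(\zeta)=e^{-i\pi q}(\zeta-q/\alpha)^\alpha(1+O(|\zeta|^{-2}))$, so that
$$\Phi(\zeta)=\beta^{-1}e^{-i\pi q}(\zeta-q/\alpha)^\beta+O\big(|\zeta|^{\alpha-1}+\log|\zeta|\big).$$
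The branch is fixed by $L(\zeta)=\beta\log\zeta-i\pi q-\log\beta+o(1)$. Since $q/\alpha=1-\rho$, we obtain the first part of (\ref{eq:infty}). The statements on derivatives follow from $\psi'=1/\Phi'(\psi)$.
\end{proof}

\subsection{A balayage identity}\label{sec:sweep}

Let $\Lambda=\beta\,{\bf e}\,{\bf Z}$, where ${\bf e}$ is a standard exponential variable and ${\bf Z}$ is an independent positive stable variable with $\E[e^{-u{\bf Z}}]=\exp(-u^{1/\beta})$. Then
\begin{equation}\label{eq:Lambda}
\E[\Lambda^s]=sK(s)\quad(0<s<1/\beta),\qquad \lim_{r\to\infty}r^{1/\beta}\,\Pb(\Lambda>r)=\frac{\beta^{1/\beta}\Gamma(1+1/\beta)}{\Gamma(1-1/\beta)}=\frac{\beta^{-1/\beta}}D .
\end{equation}

\begin{proposition}\label{prop:sweep}
Let $v=(x,y)$ with $y\ne0$. Let $h$ be harmonic in $S_x^-$ if $y<0$, and in $S_x^+$ if $y>0$. Assume that $h$ is continuous up to the boundary, except possibly for one logarithmic singularity on the open near side. Assume also that $h(z)=O(|z-x|^c)$ at $x$ and at infinity, for some $c\in(0,1/\beta)$. Let $h_*(r)$ be the value of $h$ on the far side at distance $r$ from $x$. Then
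\begin{equation}\label{eq:sweep}
-\int_\R h(z)\,U_v'(z)\,dz=\frac1y\,\E\big[h_*(|y|^\beta\Lambda)\big].
\end{equation}
If $h$ is locally absolutely continuous on $\R$ and $\int|h'|U_v<\infty$, the left-hand side equals $\int_\R h'\,U_v$.
\end{proposition}

\begin{proof}
We may take $x=0$ and $y<0$. For $z<0$, let $P_0(z,r)$ and $P_1(z,r)$ be the densities of the harmonic measure of $S_0^-$, seen from $z$, on the near side and on the far side. By the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{eq:Poisson}
h(z)=\int_0^\infty\big(P_0(z,r)h(r)+P_1(z,r)h_*(r)\big)\,dr .
\end{equation}
Let $0<s<1/\beta$. Applying (\ref{eq:Poisson}) to the real and imaginary parts of $z^s$ gives
$$\int_0^\infty r^sP_0(z,r)\,dr=|z|^s\frac{\sin(\pi ps)}{\sin(\pi(1+p)s)},\qquad\int_0^\infty r^sP_1(z,r)\,dr=|z|^s\frac{\sin(\pi s)}{\sin(\pi(1+p)s)} .$$
Put $\mu_j(r)=\int_{-\infty}^0U_v'(z)P_j(z,r)\,dz$. We have $P_j(z,r)\le Cr^{-1}\min(|z|/r,r/|z|)^{1/(1+p)}$ and $1+p<\beta$. Hence (\ref{eq:bound}) implies
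$$\int_{-\infty}^0|U_v'(z)|\,P_j(z,r)\,dz\le C_y\,r^{-1}(1+r)^{-1/\beta},$$
which justifies the uses of Fubini's theorem below. An integration by parts in (\ref{eq:Mel}) gives
$$\int_{-\infty}^0|z|^sU_v'(z)\,dz=|y|^{\beta s-1}sK(s)\frac{\sin(\pi(1+p)s)}{\sin(\pi s)} .$$
Therefore
\begin{align*}
\int_0^\infty r^s\mu_0(r)\,dr&=|y|^{\beta s-1}sK(s)\frac{\sin(\pi ps)}{\sin(\pi s)}=-\int_0^\infty r^sU_v'(r)\,dr,\\
\int_0^\infty r^s\mu_1(r)\,dr&=|y|^{\beta s-1}sK(s)=|y|^{-1}\,\E\big[(|y|^\beta\Lambda)^s\big].
\end{align*}
By uniqueness of Mellin transforms, $\mu_0=-U_v'$ on $(0,\infty)$ and $|y|\mu_1$ is the density of $|y|^\beta\Lambda$. Integrating (\ref{eq:Poisson}) against $U_v'$ on $(-\infty,0)$ now gives (\ref{eq:sweep}). The last assertion is an integration by parts. There is no boundary term, because $h(x)=0$ and $hU_v\to0$ at infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:A}

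Fix $\eps_0>0$ such that $1-\eps_0>(1+p)/\beta$. For $0\le\eps\le\eps_0$, put $s=(1-\eps)/\beta$ and $F_\eps=\psi^{1-\eps}$. By Lemma \ref{lem:map},
\begin{equation}\label{eq:Feps}
F_\eps'(z)=s\beta^se^{i\pi qs}z^{s-1}+O(1/|z|),\qquad z\to\infty\text{ in }\overline\H,
\end{equation}
uniformly in $\eps$. Moreover $\sup_\eps|F_\eps'|$ is locally integrable against every $U_v$. For $\eps>0$, the integral
$$u_\eps(v)=\int_\R\Im F_\eps'(z)\,U_v(z)\,dz=\int_0^\infty\E_v\big[\Im F_\eps'(X_t)\big]\,dt$$
thus converges absolutely. We compute its limit as $\eps\to0$ in two ways.

Since $\Im F_\eps'=0$ on $(a,b)$, formula (\ref{eq:Markov}) gives $u_\eps(v)=\E_v[u_\eps(Z_T)]$. We apply Proposition \ref{prop:sweep} to $h=\Im F_\eps$. This function vanishes on the far side of $S_b^+$, so $u_\eps(b,y)=0$ for $y>0$. On the far side of $S_a^-$, the function $\psi$ takes the value $-\eta$ at distance $r(\eta)=\int_0^\eta t^p(1+t)^q\,dt$ from $a$, and there $h=\eta^{1-\eps}\sin(\pi\eps)$. Hence, for $y<0$,
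$$u_\eps(a,y)=-(1-\eps)\sin(\pi\eps)\int_0^\infty|y|^{-1}\,\Pb\big(|y|^\beta\Lambda>r(\eta)\big)\,\eta^{-\eps}\,d\eta .$$
By (\ref{eq:Lambda}), the factor $|y|^{-1}\Pb(|y|^\beta\Lambda>r(\eta))$ is at most $Cr(\eta)^{-1/\beta}\le C'\min(\eta^{-(1+p)/\beta},\eta^{-1})$, uniformly in $y$. It is equivalent to $1/(D\eta)$ as $\eta\to\infty$. So $u_\eps(a,y)$ is uniformly bounded and tends to $-\pi/D$. We conclude that
\begin{equation}\label{eq:lim1}
\lim_{\eps\to0}u_\eps(v)=-\frac\pi D\,\Pb_v(T_a<T_b).
\end{equation}

We now use the time integral. On $[0,1]$ we may pass to the limit by dominated convergence. Let $t\ge1$. The density of $X_t$ is bounded by $C/\sigma_t$, so the difference between $F_\eps'$ and the leading term of (\ref{eq:Feps}) has expectation $O(t^{-1-1/\alpha}\log(2t))$. The right-hand side of (\ref{eq:Sh}) is Lipschitz in $h$, so (\ref{eq:Xt}) gives
$$\E_v[X_t^{s-1}]=\sigma_t^{s-1}\big(\E[S^{s-1}]+O(t^{-1/\alpha})\big),\qquad\sigma_t^{s-1}=\beta^{(1-s)/\alpha}\,t^{-1-\eps/\alpha}.$$
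By (\ref{eq:S0}), the argument of $e^{i\pi qs}\E[S^{s-1}]$ is $\pi(1-\rho)(\beta s-1)=-\pi\eps(1-\rho)$. Uniformly in $\eps\in[0,\eps_0]$, we thus have
$$\E_v\big[\Im F_\eps'(X_t)\big]=-\kappa_\eps\sin(\pi\eps(1-\rho))\,t^{-1-\eps/\alpha}+O\big(t^{-1-1/\alpha}\log(2t)\big),$$
where
$$\kappa_\eps=s\,\beta^{s+(1-s)/\alpha}\,\frac{\Gamma((1-s)/\alpha)}{\alpha\,\Gamma(1-s)}\ \xrightarrow[\eps\to0]{}\ \frac1{\alpha D}.$$
Taking $\eps=0$ shows that the integral in Theorem \ref{thm:A} converges. For $\eps>0$, the integral of the first term over $[1,\infty)$ tends to $-\pi(1-\rho)/D$, and dominated convergence applies to the second term. Therefore
$$\lim_{\eps\to0}u_\eps(v)=\int_0^\infty\E_v\big[\Im\psi'(X_t)\big]\,dt-\frac\pi D(1-\rho).$$
Comparing with (\ref{eq:lim1}) proves the theorem. \qed

\section{The killed process}

This section contains the proofs of Theorems \ref{thm:B} and \ref{thm:C} and of Corollary \ref{cor:D}. The main point is the identity
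\begin{equation}\label{eq:goal}
\E_v\big[G(Z_T,\check w)\big]=\cE(v,w),\qquad v\in\cD .
\end{equation}
Here and in the next two subsections, $w=(x',y')$ is fixed, with $a\le x'\le b$ and $y'\ne0$.

\subsection{The mean value property of $\cE$}

\begin{lemma}\label{lem:mean}
The integral $\cE(v,w)$ converges absolutely and is bounded in $v\in[a,b]\times\R$. For $v\in\cD$, we have $\cE(v,w)=\E_v[\cE(Z_T,w)]$.
\end{lemma}

\begin{proof}
Let $d(z)$ be the distance from $z$ to $[a,b]$. By (\ref{eq:bound}), $|U_v'|\le Cd^{-1-1/\beta}$ on $\cO$, uniformly in $v\in[a,b]\times\R$. By (\ref{eq:Markov}), $U_v=\E_v[U_{Z_T}]$ on $\cO$, and the previous bound allows us to differentiate this identity. The lemma then follows from Fubini's theorem once we know that
\begin{equation}\label{eq:J}
\int_\cO d(z)^{-1-1/\beta}\,\ell(z,z')\,dz\le C\big(1+d(z')^{-1/\beta}\big),\qquad z'\in\cO,
\end{equation}
since the right-hand side is integrable against $|U_w'|$ on $\cO$, by Lemma \ref{lem:U}.

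To prove (\ref{eq:J}), take $u\in\{0,1\}$ and put $t=|\psi(z)-u|$, $t'=|\psi(z')-u|$. Then
$$0\le\ell(z,z')\le\log\frac{t+t'}{|t-t'|},\qquad\int_0^\infty t^{-1-\gamma}\log\frac{t+t'}{|t-t'|}\,dt=C_\gamma\,(t')^{-\gamma}\quad(0<\gamma<1).$$
For $z$ near $a$, we choose $u=0$ and use $t$ as the variable of integration. By (\ref{eq:corner}), $d(z)^{-1-1/\beta}dz\le Ct^{-1-\gamma}dt$ with $\gamma=(1+p)/\beta$. This part contributes at most $C|\psi(z')|^{-\gamma}\le C'(1+d(z')^{-1/\beta})$. The neighbourhood of $b$ is treated in the same way with $u=1$. For $|z|$ large, the measure is at most $Ct^{-2}dt$ on $t\ge1$, and the contribution is bounded. On the remaining compact part of $\cO$ we have $\ell(z,z')\le C+\log^+(1/|z-z'|)$, because $\Phi$ is locally Lipschitz.
\end{proof}

\subsection{The Green function from a barrier}

\begin{proposition}\label{prop:wall}
For almost every $y>0$, the equality $\cE(v,w)=G(v,\check w)$ holds for $v=(a,-y)$ and for $v=(b,y)$.
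\end{proposition}

\begin{proof}
By reflection we only treat $v=(0,-y)$, for which $G(v,\check w)=G(w,(0,y))$. Let $0<s<1/\beta$ and $M(s)=\int_0^\infty r^{s-1}U_w(-r)\,dr$. We shall show that
\begin{equation}\label{eq:both}
\int_0^\infty y^{\beta s}\,G(w,(0,y))\,dy=\frac{\sin(\pi ps)\,M(s)}{K(s)\sin(\pi\beta s)}=\int_0^\infty y^{\beta s}\,\cE((0,-y),w)\,dy,
\end{equation}
with absolutely convergent integrals. The result then follows by uniqueness of Mellin transforms.

\smallskip
\emph{First equality.} By (\ref{eq:Rice}), the left-hand side is the expected sum of $Y_t^{\beta s-1}$ over the upcrossings of $0$ at positive times. As in \cite{McK,PS2}, we follow the successive crossings. Let $\tau\ge0$ be the first time at which $X$ enters $(-\infty,0)$. The Markov property and (\ref{eq:Mel}) give
$$M(s)=\E_w\big[|Y_\tau|^{\beta s-1};\tau<\infty\big]\,K(s)\,\frac{\sin(\pi(1+p)s)}{\sin(\pi s)}.$$
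In the same way, the expectation of $|Y|^{\beta s-1}$ is multiplied by $R_-$ from a downcrossing to the next upcrossing, and by $R_+$ from an upcrossing to the next downcrossing, where
$$R_-=\frac{\sin(\pi ps)}{\sin(\pi(1+q)s)},\qquad R_+=\frac{\sin(\pi qs)}{\sin(\pi(1+p)s)} .$$
Now
$$\sin(\pi(1+p)s)\sin(\pi(1+q)s)-\sin(\pi ps)\sin(\pi qs)=\sin(\pi s)\sin(\pi\beta s)>0 .$$
So $R_+R_-<1$. By Lemma \ref{lem:pass}, the expected sum is $\E_w[|Y_\tau|^{\beta s-1};\tau<\infty]\,R_-/(1-R_+R_-)$, which is the middle term of (\ref{eq:both}).

\smallskip
\emph{Second equality.} Fix $z'\in\cO$. If $z'<0$, let $\ell_0(\cdot,z')$ be the Green function of $S_0^-$ with pole $z'$, normalized by the singularity $-\log|z-z'|$. If $z'>b$, let $\ell_0(\cdot,z')=0$. By Lemma \ref{lem:map}, $\psi$ is injective on $S_0^-$ and real on its far side. Hence $h=\ell(\cdot,z')-\ell_0(\cdot,z')$ satisfies the assumptions of Proposition \ref{prop:sweep}, with $h_*=0$. Also $\ell(\cdot,z')$ vanishes on $[a,b]$, and $\ell_0(\cdot,z')$ vanishes on $(0,\infty)$. We obtain
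$$\int_\cO\ell(z,z')\,U_v'(z)\,dz=\int_{-\infty}^0\ell_0(z,z')\,U_v'(z)\,dz .$$
By scaling, it follows that
\begin{equation}\label{eq:Ephi}
\cE((0,-y),w)=\int_0^\infty y^{-1}\varphi(ry^{-\beta})\,U_w'(-r)\,dr,\qquad\varphi(r)=\frac1{2\pi^2}\int_{-\infty}^0\ell_0(z,-r)\,U_{(0,-1)}'(z)\,dz .
\end{equation}
Separation of variables in the sector gives, for $z<0$,
$$\int_0^\infty r^{s-1}\ell_0(z,-r)\,dr=2\pi|z|^s\,\frac{\sin(\pi s)\sin(\pi ps)}{s\,\sin(\pi(1+p)s)} .$$
Together with (\ref{eq:Mel}), this yields
$$\int_0^\infty r^{s-1}\varphi(r)\,dr=\frac1\pi K(s)\sin(\pi ps).$$
The right-hand side is analytic in $-1<\Re s<1/\beta$, and it decays exponentially in this strip since $p<\beta/2$. By Mellin inversion, the formula holds in the whole strip, with absolute convergence. Using it at $-s$ in (\ref{eq:Ephi}), we get
\begin{align*}
\int_0^\infty y^{\beta s}\,\cE((0,-y),w)\,dy&=-\frac{K(-s)\sin(\pi ps)}{\pi\beta}\int_0^\infty r^sU_w'(-r)\,dr\\
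&=-\frac{sK(-s)\sin(\pi ps)}{\pi\beta}\,M(s).
\end{align*}
It remains to notice that $K(s)K(-s)=-\pi\beta/(s\sin(\pi\beta s))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

Since $Y_T$ has a density, Proposition \ref{prop:wall} gives $G(Z_T,\check w)=\cE(Z_T,w)$ almost surely. Lemma \ref{lem:mean} then gives (\ref{eq:goal}). Taking $w=\check v'$, we obtain
$$G_{ab}(v,v')=G(v,v')-\E_v[G(Z_T,v')],$$
where the last term is finite. Point (1) is now the strong Markov property at $T$.

For Point (2), observe that $X$ does not visit $b$ during $(0,T)$. We split the sum in (\ref{eq:Rice}) into the contributions of $t=T$ and of $t>T$. On $\{y'>0\}$ this gives
$$y'\,G(v,(b,y'))\,dy'=\Pb_v(Y_T\in dy')+y'\,\E_v\big[G(Z_T,(b,y'))\big]\,dy' .$$
The same argument at the level $a$ deals with $y'<0$. \qed

\subsection{Proof of Theorem \ref{thm:C}}

Let $f$ be a real smooth function with compact support in $(a,b)$. Define
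$$H(\zeta)=-\frac1\pi\int_a^bf(x')\arg\big(\psi(x')-\zeta\big)\,dx',\qquad\zeta\in\H,$$
with the argument taken in $(-\pi,0)$. This function is harmonic, bounded, and smooth up to $\R$, where $H(u)=\int_a^b f(x')\Un_{\{\psi(x')<u\}}dx'$. In particular $H=0$ on $(-\infty,0]$ and $H=\int f$ on $[1,\infty)$. The derivative $g$ of $H\circ\psi$ along $\R$ equals $f$ on $(a,b)$, and
$$g(z)=\frac1\pi\int_a^bf(x')\,\Im\left(\frac{\psi'(z)}{\psi(x')-\psi(z)}\right)dx',\qquad z\in\cO .$$
On the support of $f$, the fraction is bounded by $C|\psi'(z)|/(1+|\psi(z)|)$. This bound is integrable against every $U_v$, by Lemmas \ref{lem:U} and \ref{lem:map}. We apply Proposition \ref{prop:sweep} to $H\circ\psi$ in $S_a^-$ and to $H\circ\psi-\int f$ in $S_b^+$. Both functions vanish on the far side, so that $\int gU_{Z_T}=0$. Formula (\ref{eq:Markov}) becomes $\E_v[\int_0^Tf(X_t)dt]=\int gU_v$, and Fubini's theorem ends the proof. \qed

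\subsection{Proof of Corollary \ref{cor:D}}

In Points (1) and (2), we keep the notation of Section \ref{sec:A}.

\smallskip
(1) By Cauchy's theorem, $e^{i\theta\alpha/\beta}\int_0^\infty F_\eps'(x+re^{i\theta})\,r^{-1/\beta}dr$ does not depend on $\theta\in[0,\pi]$. From now on let $\theta=\pi(1-\rho)$, so that $\theta\alpha=\pi q$. Then (\ref{eq:kpm}) gives
$$u_\eps(x,0)=\frac1D\int_0^\infty\Im F_\eps'(x+re^{i\theta})\,(\beta r)^{-1/\beta}\,dr .$$
By (\ref{eq:Feps}), we have $\Im F_\eps'(x+re^{i\theta})=-s\beta^s\sin(\pi\eps(1-\rho))\,r^{s-1}+O(1/r)$ for $r\ge1$. The contribution of the first term to $u_\eps(x,0)$ tends to $-\pi(1-\rho)/D$. Dominated convergence applies to the rest, and we conclude by (\ref{eq:lim1}).

\smallskip
(2) Let $v=(x,y)$ with $y\ne0$. Proposition \ref{prop:sweep}, applied to $\Im\psi_x^{1-\eps}$, gives
$$\int_\R\Im(\psi_x^{1-\eps})'\,U_v=-\Un_{\{y<0\}}\,\beta^s\sin(\pi\eps)\,|y|^{-\eps}sK(s)\ \xrightarrow[\eps\to0]{}\ -\frac\pi D\Un_{\{y<0\}} .$$
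We subtract this from (\ref{eq:lim1}) and set $R=\psi-\psi_x$. By (\ref{eq:Feps}) and dominated convergence,
$$\Pb_v(T_b<T_a)-\Un_{\{y>0\}}=\frac D\pi\int_\R\Im R'\,U_v=-\frac D\pi\int_\R\Im R\ U_v' .$$
By scaling and Lemma \ref{lem:U}, we have $\int_\R|U'_{(x,y)}(z)|\,dy\le C/|z-x|$. For $z>x$,
$$\int_\R U'_{(x,y)}(z)\,dy=-\frac{U_{(0,1)}(0+)+U_{(0,-1)}(0+)}{\beta(z-x)}=-\frac1{z-x},$$
and the same value is found for $z<x$. The function $R+\rho-1$ is analytic in $\H$, real and H\"older continuous at $x$, and $O(|z|^{-\delta})$ at infinity for some $\delta>0$, by (\ref{eq:infty}). Fubini's theorem and Cauchy's formula then show that the integral in Point (2) equals
$$\frac D\pi\int_\R\frac{\Im R(z)}{z-x}\,dz=D\,\big(\psi(x)+\rho-1\big).$$

\smallskip
(3) Here $1+p=\alpha$, $\theta=\pi/\alpha$, $b=1/(\alpha\beta)$ and $\beta>2$. By comparison of paths, the function $P(x)=\Pb_{(x,0)}(T_b<T_a)$ is non-decreasing. By Point (1), $P'=\Im V$ on $(0,b)$, where
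$$V(x)=\frac1\pi\int_0^\infty\psi''(x+re^{i\theta})\,(\beta r)^{-1/\beta}\,dr,\qquad x>0,\ x\ne b .$$
By Lemma \ref{lem:map}, the integral of the modulus is $O(x^{1/(\alpha\beta)-1})$ at $0$, $O(|x-b|^{-1/2-1/\beta})$ at $b$, and $O(1/x)$ at infinity. We may therefore compute $\int_0^\infty x^sV(x)dx$ by Fubini's theorem for $-1/(\alpha\beta)<s<0$.

Put $m=1/\beta-s\in(1/\beta,1/\alpha)$. On the far side of $S_0^-$, we have $\psi=-\eta$ at distance $r(\eta)=\eta^\alpha/\alpha+\eta^\beta/\beta$. Rotating the line of integration to this side gives
\begin{align*}
\widehat\psi(m):=\int_0^\infty\psi(x)x^{-m-1}dx&=-\frac{e^{-i\pi\alpha m}}m\int_0^\infty r(\eta)^{-m}d\eta\\
&=-\frac{e^{-i\pi\alpha m}}m\,\alpha^{\beta m-1}\beta^{1-\alpha m}B(1-\alpha m,\beta m-1).
\end{align*}
We substitute $r=ux$ in $V$ and integrate twice by parts in $x$. This yields
\begin{align*}
\int_0^\infty x^sV(x)\,dx&=\frac{m(m-1)\widehat\psi(m)}{\pi\beta^{1/\beta}}\int_0^\infty u^{-1/\beta}(1+ue^{i\theta})^{m-2}\,du\\
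&=\frac{m(m-1)\widehat\psi(m)}{\pi\beta^{1/\beta}}\,e^{-i\pi/\beta}B(1-1/\beta,1+s).
\end{align*}
Let $A(s)$ be the expression announced for $\E[\Xi^s]$. Taking imaginary parts and using Euler's reflection formula, we find
$$\int_0^\infty(x/b)^s\,\Im V(x)\,dx=A(s)\,\frac{\sin(\pi\alpha s)\sin(\pi/\beta-\pi s)}{\sin(\pi/\beta)\sin(\pi\beta s)}=A(s)-\widetilde A(s),$$
where
$$\widetilde A(s)=A(s)\,\frac{\sin(\pi s)\sin(\pi/\beta+\pi\alpha s)}{\sin(\pi/\beta)\sin(\pi\beta s)}=\left(\frac{\beta^\beta}{\alpha^\alpha}\right)^s\frac{\Gamma(1-1/\beta)\,\Gamma(1-\beta s)}{\beta\,\Gamma(1-1/\beta-\alpha s)\,\Gamma(1-s)} .$$
By analytic continuation, in the strip $-1/(\alpha\beta)<\Re s<0$ we thus have
$$\int_0^b(x/b)^sP'(x)\,dx-A(s)=-\int_b^\infty(x/b)^s\,\Im V(x)\,dx-\widetilde A(s).$$
Let $s_0=-1/(2\alpha\beta)$. By Stirling's formula, $A$ on $\{\Re s\ge s_0\}$ and $\widetilde A$ on $\{\Re s\le s_0\}$ are $O(|s|^{1/\beta-1/2})$ at infinity. The left-hand side is analytic and bounded in the first half-plane, and the right-hand side in the second. Together they define a bounded entire function, which tends to $0$ as $s\to+\infty$ and hence vanishes. So $\int_0^b(x/b)^sP'(x)\,dx=A(s)$. Finally, $A(0)=1$ and $0\le P\le1$ force $P(0+)=0$ and $P(b-)=1$. Hence $P$ is the distribution function of $b\,\Xi$. \qed

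\end{document}
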